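\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\DBar}{\overline{\mathcal D}}
\newcommand{\QBar}{\overline{\mathcal Q}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\eps}{\epsilon}
\newcommand{\uxi}{\underline{\xi}}
\newcommand{\uk}{\underline{k}}
\newcommand{\Head}[1]{\par\smallskip\noindent{\bf #1.}}

\begin{document}

\title[Approximations without Strict Dissipativity]
      {Weakly Nonlinear-Dissipative Approximations
       without Strict Dissipativity}
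\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jiang and Levermore constructed global Leray solutions of the weakly
nonlinear-dissipative approximation of a hyperbolic-parabolic system
with entropy, assuming that the approximation is strictly dissipative.
We replace that assumption by a null condition on weakly damped
resonances. We then settle whether the Kawashima condition on the torus
is enough. If no undamped wave lies on a linear branch of the dispersion
relation, it is enough for almost every period lattice, and in two
dimensions it is enough unless an undamped wave has a quadratic
irrational slope. This exception is sharp. For each such slope and each
dimension $d\geq2$ we construct a system that satisfies the Kawashima
condition, and arbitrarily small H\"older continuous data, for which the
approximation has no weak solution on any time interval. We apply the
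existence theory to gases without heat conduction and to elastic media
with only bulk viscosity.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_o$ be a constant state of a hyperbolic-parabolic system
\begin{equation}\label{Int-1}
 \partial_tU+\nabla_x\cdot F(U)=\nabla_x\cdot\big[D(U)\cdot\nabla_xU\big]
\end{equation}
that is posed on $\T^d=\R^d/(2\pi\Z)^d$ and has a strictly convex
entropy. If the perturbation of $U_o$ and the diffusion are both small,
then averaging over the linear waves leads to the weakly
nonlinear-dissipative (WND) approximation
\begin{equation}\label{Int-2}
 \partial_tW+\cA W+\QBar(W,W)=\DBar W\,.
\end{equation}
Here $\cA=F_U(U_o)\cdot\nabla_x$, and
\begin{equation}\label{Int-3}
\begin{aligned}
 \QBar(W,W)&=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T
     e^{t\cA}\cQ(e^{-t\cA}W,e^{-t\cA}W)\dt\,,\\
 \DBar W&=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Te^{t\cA}\cD e^{-t\cA}W\dt
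\end{aligned}
\end{equation}
are the averages of $\cQ(W,W)=\frac12\nabla_x\cdot F_{UU}(U_o)(W,W)$ and
$\cD=D(U_o):\nabla_x^2$. The best known examples come from low Mach
number limits \cite{Danchin,Masmoudi}.

Jiang and Levermore \cite{JL} proved that \eqref{Int-2} has a global
Leray solution for all $L^2$ data when it is \emph{strictly
dissipative}, that is, when
$-(W\,|\,\DBar W)\geq\delta\|\nabla_xW\|^2$ for some $\delta>0$. They
also showed that $\DBar$ damps every nonconstant function exactly when
the \emph{Kawashima condition} holds:
\begin{equation}\label{Int-4}
 \text{$\cD W\neq0$ for each nonconstant eigenfunction $W$ of $\cA$ on $\T^d$.}
\end{equation}
These two properties coincide for $d=1$ \cite{Kawashima}. For $d\geq2$
their relation was left open in \cite[Section 5]{JL}. This raises two
questions. How much dissipation does the existence theorem need, and is
\eqref{Int-4} alone sufficient?

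Call a plane wave on $\R^d$ \emph{undamped} if it is an eigenfunction of
$\cA$ that is annihilated by $\cD$, and \emph{flat} if it lies on a
linear branch of the dispersion relation. Condition \eqref{Int-4}
excludes only the undamped waves with rational direction. We show that
Leray solutions exist for all $L^2$ data under a null condition on those
resonances in which two weakly damped waves of high frequency drive a
fixed mode (Theorem~\ref{GWS-Thm-1}). This condition is vacuous in the
strictly dissipative case, and it permits undamped waves in every
direction. When \eqref{Int-4} holds and no undamped wave is flat, we
deduce existence for every nonlinearity in two situations
(Theorem~\ref{GWS-Thm-2}): for almost every period lattice in any
dimension, and for $d=2$ whenever no undamped wave has a quadratic
irrational slope.

These exceptions cannot be removed, so the second question has a
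negative answer in every dimension $d\geq2$. For each conjugate pair of
quadratic irrational slopes we construct a system whose diffusion
degenerates only along the two corresponding lines, and for which
\eqref{Int-2} has no square integrable weak solution with a certain
datum (Theorem~\ref{NE-Thm}). The failure is local in time, it does not
involve the energy inequality, and the datum can be arbitrarily small in
any H\"older norm of exponent less than one.

We know of no earlier extension of the theorem of \cite{JL} for general
systems. Small smooth solutions of unaveraged systems with undamped
waves are studied in \cite{BZ,BN,MN}. Qu and Xin \cite{QX} treat the
weakly nonlinear approximation of inviscid gas dynamics in one
dimension. The incompressible Euler system is a subsystem of a WND
approximation, and Demmel and Wiedemann \cite{DW} have recently shown by
convex integration that it has admissible weak solutions for all $L^2$
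data. Our example shows that their theorem has no counterpart for
general WND approximations, even under \eqref{Int-4}.

Section 2 fixes the setting and the notions of solution. Section 3
proves the existence theorems. Section 4 studies an infinite system of
ordinary differential equations that has no solution, and Section 5
realizes it inside a WND approximation. Section 6 gives two
applications.

\section{Averaged Operators and Undamped Waves}

\subsection{Entropy Structure}
We adopt the hypotheses of \cite{JL}. The state $U$ ranges over a convex
domain in $\R^N$, on which $F\in C^2$ and $D\in C^1$. There is an
entropy $H\in C^3$ such that
\begin{equation}\label{AOp-1}
\begin{gathered}
 H_{UU}>0\,,\qquad
 H_{UU}\,F_U\cdot\xi\ \text{is symmetric for all $\xi\in\R^d$},\\
 H_{UU}D\ \text{is a symmetric nonnegative form on $\R^{d\times N}$}.
\end{gathered}
\end{equation}
After an affine change of unknowns, $U_o=0$ and $H_{UU}(0)=I$. Set
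\[
 A(\xi)=\xi\cdot F_U(0)\,,\qquad B(\xi)=\xi^{\otimes2}:D(0)\,,\qquad
 q(\xi;r,r')=\tfrac12\,\xi\cdot F_{UU}(0)(r,r')\,.
\]
The matrices $A(\xi)$ and $B(\xi)$ are real symmetric, and
$B(\xi)\geq0$. On complex vectors, $q$ and the dot product are bilinear,
while $\langle r,r'\rangle=r\cdot\overline{r'}$. Let
$\HH=L^2(\T^d;\R^N)$ with the normalized measure.

\subsection{Notions of Solution}
For $\zeta=(\omega,k)\in\R\times\Z^d$ let $E_\zeta$ be the orthogonal
projection of $\C^N$ onto the null space of $A(k)-\omega$. We call
$\zeta$ a \emph{mode} if $E_\zeta\neq0$. For $W\in\HH$ set
$W_\zeta=E_\zeta\widehat W(k)$. Then $E_{-\zeta}=E_\zeta$ is real,
$W_{-\zeta}=\overline{W_\zeta}$, and $\|W\|^2=\sum_\zeta|W_\zeta|^2$.
The averages \eqref{Int-3} retain exactly the resonant terms, so
\eqref{Int-2} reads
\begin{equation}\label{AOp-2}
 \dot W_\zeta+i\omega W_\zeta
 +iE_\zeta\!\!\sum_{\zeta'+\zeta''=\zeta}\!\!q(k;W_{\zeta'},W_{\zeta''})
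 =-E_\zeta B(k)W_\zeta\,.
\end{equation}
The sum converges absolutely and is bounded by $C|k|\,\|W\|^2$. For
smooth $W$ one has
\begin{equation}\label{AOp-3}
 \big(W\,|\,\QBar(W,W)\big)=0\,,\qquad
 -(W\,|\,\DBar W)=\cE(W):=\sum_\zeta\langle B(k)W_\zeta,W_\zeta\rangle\,.
\end{equation}
The first identity is a case of the cyclic identity
\cite[Lemma 4.3]{JL}.

A \emph{weak solution} over $[0,T]$ with datum $W^\init\in\HH$ is a
function $W\in L^2(0,T;\HH)$ whose components $W_\zeta$ are absolutely
continuous, start from $W^\init_\zeta$, and satisfy \eqref{AOp-2} almost
everywhere. Equivalently, $W$ solves the initial-value problem in the
sense of distributions. A \emph{Leray solution} is a weakly continuous
function $W:[0,\infty)\to\HH$ that is a weak solution over every $[0,T]$
and satisfies
\begin{equation}\label{AOp-4}
 \tfrac12\|W(t)\|^2+\int_0^t\cE(W(t'))\dt'\leq\tfrac12\|W^\init\|^2
 \quad\text{for every $t\geq0$}.
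\end{equation}
In the strictly dissipative case these are the solutions of \cite{JL}.

\subsection{Undamped Waves}
A pair $(\omega,\xi)\in\R\times\R^d$ with $\xi\neq0$ is an
\emph{undamped wave} if
\begin{equation}\label{AOp-5}
 A(\xi)r=\omega r\,,\qquad B(\xi)r=0
\end{equation}
for some $r\neq0$. It is \emph{flat} if it is a zero of a linear factor
of the polynomial $\chi(\omega,\xi)=\det(\omega-A(\xi))$. By Fourier
expansion, \eqref{Int-4} says that no undamped wave has $\xi\in\Z^d$.

\Head{Remark} The condition of Shizuta and Kawashima \cite{SK} on $\R^d$
says that there is no undamped wave at all. It does imply strict
dissipativity, for an elementary reason. The pairs $(\xi,r)$ of unit
vectors with $r$ an eigenvector of $A(\xi)$ form a compact set, on which
$\langle B(\xi)r,r\rangle$ then has a minimum $\delta>0$. Hence
$\cE(W)\geq\delta\sum|k|^2|W_\zeta|^2$. The difficulty with
\eqref{Int-4} therefore lies entirely in the irrational directions.

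\section{Global Weak Solutions}

\subsection{Null Condition}
Let $\eta=(\omega_o,m)$ be a mode with $m\neq0$. A \emph{weakly damped
sequence} for $\eta$ consists of modes $\zeta_n=(\omega_n,k_n)$ with
$|k_n|\to\infty$, and unit vectors $r_n$ and $r_n'$ in the ranges of
$E_{\zeta_n}$ and $E_{\eta-\zeta_n}$, such that
\begin{equation}\label{GWS-1}
 \sup_n\Big(\langle B(k_n)r_n,r_n\rangle
          +\langle B(m-k_n)r_n',r_n'\rangle\Big)<\infty\,.
\end{equation}
Along a subsequence, $\zeta_n/|k_n|$ and $(\zeta_n-\eta)/|k_n|$ have a
common limit $(\omega,\xi)$, and $r_n$ and $r_n'$ converge. Upon
dividing \eqref{GWS-1} by $|k_n|^2$, we see that both limiting vectors
satisfy \eqref{AOp-5}. Thus $(\omega,\xi)$ is undamped. We call it a
\emph{limit wave} of the sequence.

The \emph{null condition} is the requirement that
\begin{equation}\label{GWS-2}
 E_\eta\,q(m;r_n,r_n')\to0\quad
 \text{for every such $\eta$ and every weakly damped sequence.}
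\end{equation}
Its prototype is the observation of Lions and Masmoudi \cite{LM} that
fast acoustic waves act on an incompressible flow only through a
gradient.

\subsection{Existence Theorem}

\begin{Thm}\label{GWS-Thm-1}
Let system \eqref{Int-1} satisfy \eqref{AOp-1} and the null condition
\eqref{GWS-2}. Then its WND approximation has a Leray solution for every
$W^\init\in\HH$.
\end{Thm}

\Head{Remark} A strictly dissipative approximation has no weakly damped
sequences, so this theorem contains \cite[Theorem 6.1]{JL}.

\Head{Remark} Condition \eqref{GWS-2} is necessary for the weak
continuity of $\QBar$ under the bounds \eqref{AOp-4}. Indeed, the
functions
$W^n=2\operatorname{Re}(r_ne^{ik_n\cdot x}+r_n'e^{i(m-k_n)\cdot x})$
tend weakly to zero with $\cE(W^n)$ bounded, while
$\QBar(W^n,W^n)_\eta=2iE_\eta q(m;r_n,r_n')$ for large $n$.

\Head{Proof} We use the scheme of Leray \cite{Leray}, as in \cite{JL}.
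The approximate solutions need not be strongly compact here. A tail
estimate takes the place of that step.

\subsubsection*{Step 1: Tail Estimate}
Set $|r|_k^2=|r|^2+\langle B(k)r,r\rangle$. Fix $\eta=(\omega_o,m)$ with
$m\neq0$, and $\eps>0$. There is an $R$ such that
\[
 |E_\eta q(m;r,r')|\leq\eps\,|r|_k\,|r'|_{m-k}
\]
whenever $\zeta=(\omega,k)$ has $|k|>R$ and $r$, $r'$ lie in the ranges
of $E_\zeta$, $E_{\eta-\zeta}$. If not, the opposite inequality holds
for unit vectors $r_n$, $r_n'$ with $|k_n|\to\infty$. Its left-hand side
is bounded, so \eqref{GWS-1} holds. Its left-hand side also exceeds
$\eps$, which contradicts \eqref{GWS-2}. The Cauchy-Schwarz inequality
now gives
\begin{equation}\label{GWS-3}
 \sum_{\zeta:\,|k|>R}\big|E_\eta q(m;W_\zeta,W_{\eta-\zeta})\big|
 \leq\eps\,\big(\|W\|^2+\cE(W)\big)\,.
\end{equation}

\subsubsection*{Step 2: Galerkin Approximation}
Restrict \eqref{AOp-2} and the datum to the modes with $|k|\leq n$. By
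\eqref{AOp-3} the solution $W^n$ of this finite system satisfies
\eqref{AOp-4}, so it is global. For fixed $\zeta$ the functions
$W^n_\zeta$ are bounded and Lipschitz uniformly in $n$. Along a diagonal
subsequence, each converges locally uniformly to some $W_\zeta$. Fatou's
lemma gives \eqref{AOp-4} for the limit $W$. Because $W$ is bounded in
$\HH$ and has continuous components, it is weakly continuous.

\subsubsection*{Step 3: Passage to the Limit}
Integrate the equation for $W^n_\eta$ over $[0,t]$. The quadratic term
vanishes when $m=0$. When $m\neq0$, the finitely many summands with
$|k|\leq R$ converge uniformly. By \eqref{GWS-3} and \eqref{AOp-4}, the
others contribute at most $\eps(t+\frac12)\|W^\init\|^2$, both for $W^n$
and for $W$. Let $n\to\infty$ and then $\eps\to0$ to obtain
\eqref{AOp-2}. \qed

\subsection{Undamped Waves That Are Not Flat}
In two situations the null condition follows from the linear part alone.
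We will allow the lattice of wave vectors to be $\Lambda\Z^d$ with
$\Lambda\in GL_d(\R)$. This amounts to replacing $\xi$ by $\Lambda\xi$
in $A$, $B$, and $q$.

\begin{Thm}\label{GWS-Thm-2}
Let system \eqref{Int-1} satisfy \eqref{AOp-1}, and suppose that no
undamped wave is flat.
\begin{itemize}
\item[(a)] Let $d=2$. If the Kawashima condition holds and no undamped
wave has a quadratic irrational slope $\xi_2/\xi_1$, then a Leray
solution exists for every $L^2$ datum.
\item[(b)] Let $d\geq2$. If at least one direction carries no undamped
wave, then for almost every $\Lambda$ a Leray solution exists for every
$L^2$ datum.
\end{itemize}
\end{Thm}

\Head{Remark} For an example let $N=d=2$,
$e=(\cos\varphi,\sin\varphi)$, and
\[
 A(\xi)=\begin{pmatrix}\xi_1&\xi_2\\ \xi_2&-\xi_1\end{pmatrix},\qquad
 B(\xi)=|\xi|^2\,e\otimes e\,.
\]
The undamped waves have slope $\tan2\varphi$. Because the eigenspaces
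vary continuously and rational directions are dense, the approximation
is never strictly dissipative. Part (a) applies for all but countably
many $\varphi$, whatever the nonlinearity.

\Head{Remark} The use of generic periods to remove resonances is
familiar from rotating fluids \cite{BMN}. Diophantine geometry has been
applied to resonant triads of Rossby waves in \cite{BH,Kopp}. We use
Siegel's theorem \cite{Siegel} in this form: an absolutely irreducible
plane curve defined over $\Q$ that contains infinitely many points of
$\Z^2$ has at most two points at infinity.

\Head{Proof} By Theorem~\ref{GWS-Thm-1} it suffices to show that there
is no weakly damped sequence. Suppose that there is one, with limit wave
$(\omega,\xi)$. Factor $\chi$ over $\C$ into irreducible polynomials,
each homogeneous and monic in $\omega$. Along a subsequence there are
fixed factors with
\begin{equation}\label{GWS-4}
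 \chi_1(\zeta_n)=0\,,\qquad\chi_2(\zeta_n-\eta)=0\,.
\end{equation}
Both factors vanish at the limit wave, so neither is linear.

(a) The polynomials $\chi_1(\zeta)$ and $\chi_2(\zeta-\eta)$ are
distinct. Otherwise their terms of top degree would give
$\chi_1=\chi_2$, and $\chi_1$ would be invariant under translation by
$\eta$, hence by $\C\eta$. It would then be a form in two variables, and
would split into linear factors. The resultant of these two irreducible
polynomials with respect to $\omega$ is therefore a nonzero polynomial
in $k$. It vanishes at every $k_n$.

Thus infinitely many distinct $k_n$ lie on one irreducible curve. This
curve is defined over $\Q$, because its rational points are Zariski
dense in it. By Siegel's theorem, the leading form of its equation has
at most two distinct roots in the projective line. The direction $\xi$
is one of them, so it is rational or has a quadratic irrational slope.
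Both cases are excluded by hypothesis.

(b) A direction $\xi$ carries an undamped wave exactly when the matrices
$B(\xi)A(\xi)^l$, $0\leq l<N$, have a common null vector, because their
common null space is invariant under $A(\xi)$. This is the Kalman
criterion, as in \cite{BZ}. These $\xi$ form an algebraic set, which is
proper by hypothesis. Hence, for almost every $\Lambda$, no nonzero
vector in $\Lambda\Z^d$ carries an undamped wave.

Next let $\mathcal Z$ be the set of $(\xi,\xi')\in\R^{2d}$ for which
$A(\xi)$, $A(\xi')$, and $A(\xi-\xi')$ have eigenvalues satisfying
$\omega_1-\omega_2=\omega_3$, with $(\omega_1,\xi)$ a zero of a
nonlinear irreducible factor of $\chi$. We claim that $\mathcal Z$ has
measure zero. Outside a proper algebraic set the distinct eigenvalues
are locally analytic, and each is a root of one fixed factor. If the
claim failed, then by analyticity an identity
\[
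 \omega_1(\xi)-\omega_2(\xi')=\omega_3(\xi-\xi')
\]
would hold on a product of balls. Differentiation gives
$\nabla\omega_1(\xi)=\nabla\omega_2(\xi')$, so $\omega_1$ would be
affine. Then $\omega-\omega_1(\xi)$ would divide a nonlinear irreducible
polynomial, which is impossible.

If $k,m\in\Z^d$ are linearly independent, then
$\Lambda\mapsto(\Lambda k,\Lambda m)$ is a linear surjection. So for
almost every $\Lambda$, no linearly independent pair in $\Lambda\Z^d$
belongs to $\mathcal Z$. For such $\Lambda$, \eqref{GWS-4} forces $k_n$
to be parallel to $m$. The limit wave then has a lattice direction,
which we have already excluded. \qed

\section{A Model System without Solutions}

Throughout this section sequences are indexed by $n\geq0$, and
$\lambda>1$ is fixed.

\subsection{A One-Way Cascade}
We need a banded skew-symmetric matrix that carries energy to $n=\infty$
and lets none return. This is a matter of unequal deficiency indices.
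Block Jacobi matrices with that property are known \cite{Dyukarev}. We
give an explicit example with quadratic growth.

\begin{Lem}\label{Mod-Lem-1}
There are a real skew-symmetric matrix $L$, a contraction semigroup
$S(t)$ on $\ell^2$, and a real sequence $\phi$ with the following
properties.
\begin{itemize}
\item[(i)] $|L_{nn'}|\leq C(1+n)^2$, and $L_{nn'}=0$ if $|n-n'|>2$ or
$nn'=0$.
\item[(ii)] If $z\in L^1(0,T;\ell^2)$ has absolutely continuous
components, $z(0)\in\ell^2$, and $\dot z=Lz$ holds componentwise, then
$z(t)=S(t)z(0)$.
\item[(iii)] $\phi_0=0$, $\|\phi\|=1$,
$\sum_n\lambda^n|\phi_n|<\infty$, and $\|S(t)\phi\|<1$ for every $t>0$.
\end{itemize}
\end{Lem}

\Head{Proof} For $m\geq1$ write $X_m=mz_{2m-1}$ and $Y_m=z_{2m}$, and
set $X_0=Y_0=0$. Define $(Lz)_0=0$ and
\[
 (Lz)_{2m-1}=m\,(X_{m-1}-X_{m+1}+Y_{m-1}-Y_m)\,,\qquad
 (Lz)_{2m}=X_m-X_{m+1}\,.
\]
This matrix is skew-symmetric and satisfies (i).

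If $Lz=z$, then $z_0=0$ and $Y_m=X_m-X_{m+1}$ for $m\geq1$. The
remaining equations become $X_1=0$ and $(2+m^{-2})X_m=2X_{m-1}$ for
$m\geq2$. Hence $z=0$. Similarly, $Lz=-z$ is equivalent to
\[
 z_0=0\,,\quad Y_m=X_{m+1}-X_m\ \ (m\geq1)\,,\quad X_2=X_1\,,\quad
 X_{m+1}=\Big(1+\frac1{2m^2}\Big)X_m\ \ (m\geq2)\,.
\]
The solution $\psi$ with $X_1=1$ has $X_m$ bounded and $Y_m=O(m^{-2})$.
So $\psi\in\ell^2$.

Let $L_o$ be the closure of $-L$ on the finitely supported sequences.
Its adjoint is $L$ with the domain $\{z\in\ell^2:Lz\in\ell^2\}$. The
first computation shows that $I-L_o$ has dense range. By the
Lumer-Phillips theorem, a closed, densely defined, dissipative operator
with this property generates a contraction semigroup. The adjoint
semigroup $S(t)$ is generated by $L$
\cite[Sections 1.4 and 1.10]{Pazy}, and $S(t)\psi=e^{-t}\psi$.

To prove (ii), subtract $S(t)z(0)$ so that $z(0)=0$. The second time
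primitive $Z$ of $z$ lies in $C^1([0,T];\ell^2)$ and satisfies
$\dot Z=LZ$ with $Z(0)=0$. It is a classical solution for the generator,
so it vanishes.

To prove (iii), consider the Banach space of real sequences with
$\phi_0=0$ and $\sum\lambda^n|\phi_n|<\infty$. Its closure in $\ell^2$
contains $\psi$. Because $S(t)$ is a contraction, the equation
$\|S(1/m)\phi\|=\|\phi\|$ defines a closed subspace of $\ell^2$. This
subspace omits $\psi$, so it meets our Banach space in a proper closed
subspace. Baire's theorem gives a $\phi$ outside all of these subspaces.
Normalize it, and recall that $\|S(t)\phi\|$ is nonincreasing. \qed

\subsection{Coupling to a Detector}
Let $\kappa_n=\kappa\lambda^n+O(1)$ be real with $\kappa\neq0$. Let
$\Gamma_n$ be a bounded sequence of real diagonal $2\times2$ matrices,
and let $\eps>0$. For unknowns $a\in\C$ and $u_n,w_n\in\C^2$ consider
\begin{equation}\label{Mod-1}
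\begin{aligned}
 \dot a&=-a-iP\,,\\
 \dot u_n&=-u_n-i\kappa_nKu_n+\eps e^{-t}(Lu)_n-ia\,(\Gamma_n+I)w_n\,,\\
 \dot w_n&=-w_n-i\kappa_nKw_n+\eps e^{-t}(Lw)_n-i\bar a\,\Gamma_nu_n\,,
\end{aligned}
\end{equation}
where
\[
 P=\sum_n\langle u_n,w_n\rangle\,,\qquad
 K=\begin{pmatrix}0&\bar a\\ a&0\end{pmatrix}.
\]
The initial data are
\begin{equation}\label{Mod-2}
 a(0)=0\,,\qquad u_n(0)=\eps\,(\phi_n-\delta_{n0},0)\,,\qquad
 w_n(0)=\eps\,(\phi_n+\delta_{n0},0)\,,
\end{equation}
so that $P(0)=0$.

\begin{Lem}\label{Mod-Lem-2}
For no $T>0$ does \eqref{Mod-1}--\eqref{Mod-2} have a solution with
absolutely continuous components and
$\int_0^T\sum_n(|u_n|^2+|w_n|^2)\dt<\infty$.
\end{Lem}

The mechanism is the following. While $a=0$ the cascade loses energy,
which changes $P$ and forces $a\neq0$. While $a\neq0$ neighboring sites
are so far out of tune that nothing is lost, which forces $a=0$.

\Head{Proof} Suppose that there is such a solution.

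\subsubsection*{Step 1: Flux Estimate}
The function $a$ is bounded and $K$ is Hermitian. So the derivative of
$|u_n|^2+|w_n|^2$ is bounded by $(1+n)^2$ times a fixed integrable
function. It follows that
\begin{equation}\label{Mod-3}
 |u_n|+|w_n|\leq C(1+n)\,,\qquad
 |\dot u_n+i\kappa_nKu_n|+|\dot w_n+i\kappa_nKw_n|\leq C(1+n)^3.
\end{equation}
Let $P_m$ and $h_m$ be the sums over $n\leq m$ in the series for $P$ and
for
\[
 h=\sum_n\big(\langle\Gamma_nu_n,u_n\rangle
             -\langle(\Gamma_n+I)w_n,w_n\rangle\big)\,.
\]
Both series converge in $L^1(0,T)$, almost everywhere, and at $t=0$. The
terms with $K$ cancel in $\dot P_m$, as do the terms $L_{nn'}$ with
$n,n'\leq m$. Therefore
\begin{equation}\label{Mod-4}
\begin{gathered}
 \dot P_m=-2P_m+ih_ma+\Phi_m\,,\\
 \Phi_m=\eps e^{-t}\sum_{n\leq m<n'}L_{nn'}
   \big(\langle u_{n'},w_n\rangle+\langle u_n,w_{n'}\rangle\big)\,.
\end{gathered}
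\end{equation}
At most three pairs $(n,n')$ contribute, so $|\Phi_m|\leq Cm^4$ for
$m\geq1$.

Suppose that $|a|\geq\delta$ on $[t_1,t_2]$, where $0<\delta\leq1$. For
each of these pairs, \eqref{Mod-3} gives
\[
 \frac{\mathrm d}{\mathrm dt}\langle K^{-1}u_{n'},w_n\rangle
 =i(\kappa_n-\kappa_{n'})\langle u_{n'},w_n\rangle
  +O\big(m^4\delta^{-2}(1+|\dot a|)\big)\,,
\]
and likewise with $n$ and $n'$ exchanged. For large $m$ we have
$|\kappa_n-\kappa_{n'}|\geq\lambda^m/C$. Since $\dot a$ is integrable,
an integration by parts yields
\begin{equation}\label{Mod-5}
 \Big|\int_{t_1}^{t_2}\Phi_m\dt\Big|\leq Cm^6\lambda^{-m}\delta^{-2}\,,
\end{equation}
with $C$ independent of $m$, $\delta$, $t_1$, and $t_2$.

\subsubsection*{Step 2: The Set Where $a\neq0$}
Decrease $T$ so that $\int_0^T(3+|h|)\dt\leq\frac13$. Consider a
component of $\{t\in[0,T]:a(t)\neq0\}$. At its left endpoint $t_o$ we
have $a(t_o)=0$. Let $m\to\infty$ in \eqref{Mod-4} and use
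\eqref{Mod-5}. On this component $P$ then agrees almost everywhere with
an absolutely continuous function, again denoted by $P$, and
\[
 \dot a=-a-iP\,,\qquad\dot P=-2P+iha\,.
\]
In particular, $P$ has a right limit $P_+$ at $t_o$. The supremum $y$ of
$|a|+|P-P_+|$ over the component satisfies $y\leq\frac13(y+|P_+|)$, so
$y\leq\frac12|P_+|$. Hence $P_+\neq0$ and
$|\dot a+iP_+|\leq\frac12|P_+|$, which gives
\begin{equation}\label{Mod-6}
 |a(t)|\geq\tfrac12|P_+|\,(t-t_o)\,.
\end{equation}
Thus $a$ never returns to zero. Consequently, either $a$ vanishes on
some interval $[0,t_o]$ with $t_o>0$, or \eqref{Mod-6} holds on $[0,T]$
with $t_o=0$ and $P_+\neq0$.

\subsubsection*{Step 3: Exclusion of Both Cases}
In the first case $P=0$ almost everywhere on $[0,t_o]$, by the equation
for $a$. On that interval $e^tu$ and $e^tw$ solve $\dot z=Lz$ in the
time variable $t'=\eps(1-e^{-t})$. Lemma~\ref{Mod-Lem-1} gives
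\[
 P(t)=\eps^2e^{-2t}\big(\|S(t')\phi\|^2-1\big)<0
 \quad\text{for $0<t\leq t_o$},
\]
a contradiction.

In the second case fix $t>0$. Use $|\Phi_m|\leq Cm^4$ on $[0,m^{-5}]$,
and use \eqref{Mod-5} and \eqref{Mod-6} on $[m^{-5},t]$. For large $m$
this gives
\[
 \Big|\int_0^t\Phi_m\dt'\Big|\leq C\big(m^{-1}+m^{16}\lambda^{-m}\big)\,.
\]
Now integrate \eqref{Mod-4} from $0$ and let $m\to\infty$. Because
$P_m(0)\to0$, we obtain $P(t)=\int_0^t(-2P+iha)\dt'$ almost everywhere.
So $P_+=0$, which is again a contradiction. \qed

\section{Nonexistence under the Kawashima Condition}

\subsection{Nonexistence Theorem}

\begin{Thm}\label{NE-Thm}
Let $d\geq2$, and let $\theta$ be a real quadratic irrational with
conjugate $\theta'$. There exist a system \eqref{Int-1} with polynomial
$F$, $D$, and $H$ that satisfies \eqref{AOp-1} on a ball about $U_o=0$,
and a datum $W^\init$, with the following properties.
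\begin{itemize}
\item[(a)] $B(\xi)$ is positive definite unless $\xi$ is a multiple of
$(1,\theta,0,\dots,0)$ or $(1,\theta',0,\dots,0)$. In particular, the
Kawashima condition holds. No undamped wave is flat.
\item[(b)] $W^\init$ is H\"older continuous with every exponent less
than one, and $\DBar W^\init=-W^\init$.
\item[(c)] For every $\eps>0$ and $T>0$, the WND approximation has no
weak solution over $[0,T]$ with datum $\eps W^\init$.
\end{itemize}
\end{Thm}

\Head{Remark} Thus no conjugate pair of quadratic slopes can be admitted
in Theorem~\ref{GWS-Thm-2}(a), and ``almost every'' cannot be replaced
by ``every'' in part (b). Two matters are not decided here. One is
whether Theorem~\ref{GWS-Thm-2} survives when flat undamped waves are
allowed. The other is whether global existence can fail for $H^1$ or
smooth data; our datum is not in $H^1$.

\smallskip
We will design a system in which every weak solution contains a solution
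of \eqref{Mod-1}. The idea of building prescribed quadratic dynamics
into an energy conserving equation is taken from Tao \cite{Tao}. There
the nonlinearity is altered by Fourier multipliers. Here it must be the
resonant part of a local system, so the interactions will be selected by
the dispersion relation.

\subsection{Construction of the System}
The indefinite form $G(p)=(p_1-p_2/\theta)(p_1-p_2/\theta')$ has
rational coefficients, and $G(\iota)=1$ for $\iota=(1,0)$. Write
$G(p,p')$ for its polarization. By the solvability of Pell's equation,
$G$ is preserved by some $M\in SL_2(\Z)$ with eigenvalues $\lambda>1$
and $1/\lambda$. The eigenlines of $M$ are the null lines of $G$, so
\begin{equation}\label{NE-1}
 2G(M^np,p)=(\lambda^n+\lambda^{-n})\,G(p)\,,\qquad
 G(M^lp-p)=\delta_l\,G(p)\,,
\end{equation}
where $\delta_l=2-\lambda^l-\lambda^{-l}$ is an integer and
$\delta_2<\delta_1<0$. We split $\xi=(\uxi,\tilde\xi)$ with
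$\uxi\in\R^2$ and $\tilde\xi\in\R^{d-2}$. For $d=2$ the second part is
absent.

\subsubsection{Acoustic Blocks}
A block is specified by five parameters: a nonzero integer $\delta$, a
vector $g\in\Z^2$ with $G(g)/\delta>1$, a real transcendental number
$\gamma$, and vectors $v\in\Q^2$ and $\tilde v\in\R^{d-2}$. Consider the
quadratic equation
\begin{equation}\label{NE-2}
 G(\uxi-jg)=\delta j^2
\end{equation}
for $j$. At $\uxi=tg+x$ with $G(x,g)=0$, one quarter of its discriminant
is $\delta G(g)t^2-(G(g)-\delta)G(x)$. This is positive definite,
because $\delta$, $G(g)$, $G(g)-\delta$, and $-G(x)$ have the same sign
when $x\neq0$. So the roots are $j=j_o(\xi)\pm|Y\uxi|$, where $j_o$ is a
rational linear form and $Y\in GL_2(\R)$. Define the $3\times3$ matrices
\begin{equation}\label{NE-3}
\begin{gathered}
 J(\xi)=j_o(\xi)I+\begin{pmatrix}0&(Y\uxi)^T\\ Y\uxi&0\end{pmatrix},\\
 A(\xi)=(\gamma-v\cdot g)J(\xi)+(v\cdot\uxi+\tilde v\cdot\tilde\xi)I\,,
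 \qquad
 B(\xi)=J(\xi)^2+\big(0,(Y\uxi)^\perp\big)^{\otimes2}+|\tilde\xi|^2I\,.
\end{gathered}
\end{equation}

For $\uxi\neq0$ they have the common eigenvectors $(0,(Y\uxi)^\perp)$
and $(1,\pm Y\uxi/|Y\uxi|)/\sqrt2$, and the three eigenvalues of
$A(\xi)$ are distinct. The last two eigenvectors correspond to the roots
of \eqref{NE-2}, and their sum is $e=(\sqrt2,0,0)$. Hence the modes with
$E_\zeta e\neq0$ are exactly the pairs $(\omega,k)\in\R\times\Z^d$ of
the form
\begin{equation}\label{NE-4}
 \omega=\gamma j+v\cdot p+\tilde v\cdot\tilde k\,,\qquad
 \uk=p+jg\,,\qquad G(p)=\delta j^2.
\end{equation}
We call these the \emph{acoustic modes} of the block. Here $j$ and $p$
are real algebraic and are determined by the mode. When $\uk\neq0$,
which is so when $j\neq0$, we have
\begin{equation}\label{NE-5}
 e\cdot E_\zeta e=|E_\zeta e|^2=1\,,\qquad
 B(k)E_\zeta e=(j^2+|\tilde k|^2)E_\zeta e\,.
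\end{equation}
In particular, the damping rate is exactly one along the whole hyperbola
$j=1$, $\tilde k=0$.

\subsubsection{Linear Part}
Choose $y\in\Z^2$ with $G(y)<\delta_2$. Then choose an integer $s_o$
with $G((s_o+s)\iota+cy)>1$ for all $s,c\in\{0,1,2\}$. Let
$\alpha_0,\alpha_1,\alpha_2$, $\beta_2,\dots,\beta_d$, and the
components of $\nu\in\R^{d-2}$ be distinct positive integer powers of
$\pi$. Together with $1$ they are linearly independent over the
algebraic numbers. Let $A(\xi)$ and $B(\xi)$ be block diagonal, with the
following blocks.

There are twelve \emph{carriers} $f=(c,\sigma,\tau)$, where
$c\in\{0,1,2\}$ and $\sigma,\tau\in\{0,1\}$. With $s=\sigma+\tau$, their
parameters are
\[
 \delta=1\,,\quad g_f=(s_o+s)\iota+cy\,,\quad\gamma=\alpha_c+s\,,\quad
 v=(0,c)\,,\quad\tilde v=s\nu\,.
\]

There are twenty-four \emph{catalysts} $b=(f,l)$, where $l\in\{1,2\}$.
The catalyst $b$ will link $f=(c,\sigma,\tau)$ to the carrier
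$f'=(c',\sigma,\tau)$ with $c'\equiv c+l\pmod3$. Its parameters are
\[
 \delta=\delta_l\,,\quad g=(c'-c)y\,,\quad
 \gamma=\alpha_{c'}-\alpha_c\,,\quad\tilde v=0\,,
\]
and the vector $v\in\Q^2$ determined by
$v\cdot(M^lp-p)=c'(M^lp)_2-cp_2$ for all $p$.

Finally there is one scalar block, the \emph{detector}, with
$A(\xi)=\xi_1+\sum_{i\geq2}\beta_i\xi_i$ and $B(\xi)=|\xi|^2$.

\subsubsection{Flux, Diffusion, and Entropy}
Let $e_f$ and $e_b$ denote the vector $e$ in the blocks $f$ and $b$.
Write $U_f=e_f\cdot U$, and let $U_*$ be the detector component of $U$.
Define a cubic form in $U$, linear in $(\omega,\xi)$, by
\begin{equation}\label{NE-6}
\begin{aligned}
 \Psi(\omega,\xi;U)
 &=U_*\sum_{c,\tau}(\omega-c\xi_2)\,U_{c0\tau}U_{c1\tau}
   +\xi_2\,U_*\sum_{c,\sigma}U_{c\sigma0}U_{c\sigma1}\\
 &\quad+\sum_{b=(f,l)}\big[U\cdot(\omega-A(\xi))e_b\big]\,U_fU_{f'}\,.
\end{aligned}
\end{equation}
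Because each block of $B$ is a sum of squares,
$B(\xi)=R(\xi)^TR(\xi)$ for some $R(\xi)=\sum\xi_iR_i$. Following the
symmetric form of Godunov \cite{Godunov}, set
\[
\begin{gathered}
 H(U)=\tfrac12|U|^2+\Psi(1,0;U)\,,\qquad V=H_U(U)\,,\\
 \xi\cdot F(U)=A(\xi)V+\Psi_U(0,\xi;V)\,,\qquad
 D^{ij}(U)=R_i^TR_jH_{UU}(U)\,.
\end{gathered}
\]
Then
\[
 H_{UU}F_U\cdot\xi=H_{UU}\big[A(\xi)+\Psi_{UU}(0,\xi;V)\big]H_{UU}\,,
 \qquad H_{UU}D^{ij}=(R_iH_{UU})^T(R_jH_{UU})\,.
\]
So \eqref{AOp-1} holds on a ball about $0$, and the symbols at $0$ are
$A$ and $B$. The quadratic part of the flux is
$q(\xi;U,U)=A(\xi)\Psi_U(1,0;U)+\Psi_U(0,\xi;U)$. Since
$E_\zeta A(k)=\omega E_\zeta$, it satisfies
\begin{equation}\label{NE-7}
 E_\zeta\,q(k;U,U)=E_\zeta\,\Psi_U(\zeta;U)\,.
\end{equation}

\subsection{Resonances}
The acoustic modes of a carrier $f$ with $j=1$ and $\tilde k=0$ are
\[
 \zeta_f(p)=(\alpha_c+s+cp_2,\ p+g_f,\ 0)\,,\qquad
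 p\in\Z^2,\quad G(p)=1\,.
\]
Let $p^n=M^{n+n_o}\iota$ for $n\geq0$, where $n_o\geq0$ will be chosen
below. For $b=(f,l)$ set
\[
 \eta_{b,n}=\zeta_{f'}(p^{n+l})-\zeta_f(p^n)\,.
\]
By \eqref{NE-1} and \eqref{NE-4}, this is the acoustic mode of $b$ with
$j=1$, $p=p^{n+l}-p^n$, and $\tilde k=0$. Let $\eta_*=(1,\iota,0)$,
which is a mode of the detector.

\begin{Lem}\label{NE-Lem}
Let $\zeta$ and $\zeta'$ be acoustic modes of carriers $f$ and $f'$,
with parameters $(j,p,\tilde k)$ and $(j',p',\tilde k')$.
\begin{itemize}
\item[(i)] Suppose that $c'=c$ and $s'=s+1$. Then $\zeta'-\zeta$ is a
mode of the detector if and only if $j'=j$, $p'=p$, and
$\tilde k'=\tilde k=0$. In that case $\zeta'-\zeta=j\eta_*$.
\item[(ii)] Suppose that $b$ links $f$ to $f'$, that
$\zeta'-\zeta=\pm\eta_{b,n}$, and that one of the two modes has $j=1$
and $\tilde k=0$. Then the sign is plus and $\zeta=\zeta_f(p^n)$.
\end{itemize}
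\end{Lem}

\Head{Proof} (i) The condition on $\zeta'-\zeta$ is
\[
\begin{aligned}
 &(\alpha_c+s+1)j'-(\alpha_c+s)j+c(p_2'-p_2)
  +\nu\cdot\big((s+1)\tilde k'-s\tilde k\big)\\
 &\qquad=k_1'-k_1+\sum_{i\geq2}\beta_i(k_i'-k_i)\,.
\end{aligned}
\]
The coefficient of $\alpha_c$ gives $j'=j$. Those of the $\beta_i$ give
$k_i'=k_i$ for $i\geq2$, and then those of $\nu$ give $\tilde k=0$.
Because $g_{f'}=g_f+\iota$, we get $p_2'=p_2$. What remains is
$k_1'-k_1=j$, which means $p_1'=p_1$. The converse is immediate.

(ii) Both modes have $\tilde k=0$. The coefficients of $\alpha_c$ and
$\alpha_{c'}$ give $j=j'=\pm1$, so the sign is plus. The wave vectors
then give $p-p^n=p'-p^{n+l}$. Call this vector $x$. The frequencies give
$(c'-c)x_2=0$, so $x=x_1\iota$. If $x_1\neq0$, then $G(p)=G(p')=1$
yields
\[
 2G(p^n,\iota)=-x_1=2G(p^{n+l},\iota)\,.
\]
By \eqref{NE-1} this is impossible, because $\lambda^n+\lambda^{-n}$ is
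strictly increasing for $n\geq0$. \qed

\smallskip
We also need the strength of the second kind of resonance. Let
$r_{b,n}=E_{\eta_{b,n}}e_b$. The real linear form
\[
 (\omega,\xi)\mapsto r_{b,n}\cdot(\omega-A(\xi))e_b
\]
vanishes at $\eta_{b,n}$. So it takes the same value $\ell_{b,n}$ at
$\zeta_f(p^n)$ and at $\zeta_{f'}(p^{n+l})$. By \eqref{NE-5} it equals
$1$ at $(1,0)$, and its coefficients are uniformly bounded. Since
$p^{n+l}=\lambda^lp^n+O(1)$, uniformly in $n$ and $n_o$, we have
\[
 \zeta_f(p^n)-\frac{\eta_{b,n}}{\lambda^l-1}
 =\Big(\frac{(c-c')\lambda^l}{\lambda^l-1}\,p_2^n,\ 0\Big)+O(1)\,.
\]
The expanding eigenline of $M$ has irrational slope, so $p_2^n$ is a
nonzero constant times $\lambda^{n+n_o}$, up to a bounded error. We can
therefore fix $n_o$ so large that
\begin{equation}\label{NE-8}
 |\ell_{b,n}|\geq\lambda^n\quad\text{for every $b$ and every $n\geq0$}.
\end{equation}

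\subsection{Proof of Theorem \ref{NE-Thm}}

\subsubsection*{Step 1: Undamped Waves}
For $\xi\neq0$, the eigenvectors listed after \eqref{NE-3} show that
$B(\xi)$ is singular only if $\tilde\xi=0$ and $j=0$ solves
\eqref{NE-2}. This means $G(\uxi)=0$, which gives the two lines in (a).

Normalize $\uxi$ to be $(1,\theta)$ or $(1,\theta')$. The null space of
$B(\xi)$ is spanned by the eigenvectors with $j=0$. Their frequencies
$v\cdot\uxi$ are algebraic. The characteristic polynomial of an acoustic
block is the product of a quadratic form of rank three, which is
irreducible, and a linear factor. At our $\xi$ the root of that linear
factor is $(\gamma-v\cdot g)j_o(\xi)+v\cdot\uxi$. It is transcendental,
because $j_o(\xi)=\pm|Y\uxi|$ is algebraic and nonzero. The frequency
$1+\beta_2\xi_2$ of the detector is transcendental as well. Hence no
undamped wave is flat, and (a) is proved.

\subsubsection*{Step 2: The Datum}
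Take $L$ and $\phi$ from Lemma~\ref{Mod-Lem-1}. For each $n\geq0$, let
$c\equiv n\pmod3$ and prescribe the vectors
\[
\begin{aligned}
 &(\phi_n+\delta_{n0})\,E_\zeta e_f
   &&\text{at $\zeta=\zeta_f(p^n)$, for $f=(c,0,0)$},\\
 &(\phi_n-\delta_{n0})\,E_\zeta e_f
   &&\text{at $\zeta=\zeta_f(p^n)$, for $f=(c,1,0)$},\\
 &i\,L_{n+l,n}\,\ell_{b,n}^{-1}\,r_{b,n}
   &&\text{at $\zeta=\eta_{b,n}$, for every $b=((c,\sigma,\tau),l)$}.
\end{aligned}
\]
Let $W^\init$ be the sum of the corresponding plane waves and their
complex conjugates. The wave vectors with index $n$ are $O(\lambda^n)$.
By Lemma~\ref{Mod-Lem-1} and \eqref{NE-8}, their amplitudes are
$O((1+n)^2\lambda^{-n})$. Hence
$\sum_k|k|^\rho|\widehat{W^\init}(k)|<\infty$ for $0<\rho<1$, which
gives the H\"older continuity. Each plane wave has damping rate one by
\eqref{NE-5}. This proves (b).

\subsubsection*{Step 3: Reduction to the Model System}
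Let $W$ be any weak solution over $[0,T]$ with datum $\eps W^\init$. The
functions $Z_\zeta=e^{i\omega t}W_\zeta$ satisfy \eqref{AOp-2} without
the term $i\omega W_\zeta$. We compute their quadratic terms from
\eqref{NE-7}.

The component of $\Psi_U(\zeta;U)$ in the block $b$ is a multiple of
$(\omega-A(k))e_b$, which $E_\zeta$ annihilates. The catalysts therefore
evolve linearly. Their components of $Z_\zeta$ are $e^{-t}$ times the
initial values.

Set $a=(Z_{\eta_*})_*$ and $z_f(p)=e_f\cdot Z_{\zeta_f(p)}$. At $\eta_*$
we have $\omega-ck_2=1$ and $k_2=0$. Lemma~\ref{NE-Lem}(i) and the
relation $Z_{-\zeta}=\overline{Z_\zeta}$ thus give
\begin{equation}\label{NE-9}
 \dot a=-a-i\sum_{c,\tau}\ \sum_{p\in\Z^2,\ G(p)=1}
        z_{c1\tau}(p)\,\overline{z_{c0\tau}(p)}\,.
\end{equation}
By \eqref{NE-5}, $\dot z_f(p)+z_f(p)$ equals $-i\,\partial\Psi/\partial
U_f$ at $\zeta=\zeta_f(p)$, with each product replaced by the
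convolution over $\zeta'+\zeta''=\zeta$. By Lemma~\ref{NE-Lem}(i), the
first two sums in \eqref{NE-6} couple only the four amplitudes that
share $c$ and $p$. They do so through $a$ when $s$ increases, and
through $\bar a$ when it decreases. Their coefficients are
\begin{equation}\label{NE-10}
 \omega-ck_2=\alpha_c+s-c^2y_2\,,\qquad k_2=p_2+cy_2\,.
\end{equation}

By Lemma~\ref{NE-Lem}(ii), the third sum in \eqref{NE-6} couples only
$z_f(p^n)$ with $z_{f'}(p^{n+l})$, where $n\equiv c\pmod3$. Its
contribution to $\dot z_{f'}(p^{n+l})$ is
\[
 -i\,\ell_{b,n}\cdot i\eps e^{-t}L_{n+l,n}\,\ell_{b,n}^{-1}\,z_f(p^n)
 =\eps e^{-t}L_{n+l,n}\,z_f(p^n)\,.
\]
Its contribution to $\dot z_f(p^n)$ involves the conjugate catalyst
amplitude, and is $\eps e^{-t}L_{n,n+l}\,z_{f'}(p^{n+l})$.

Suppose that $p$ is not one of the points $p^n$ with
$n\equiv c\pmod3$. Then the four amplitudes $z_{c\sigma\tau}(p)$ solve a
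closed homogeneous linear system with bounded coefficients and zero
data. So they vanish. Collect the remaining amplitudes as
\[
 u_n=\big(z_{c10}(p^n),z_{c11}(p^n)\big)\,,\qquad
 w_n=\big(z_{c00}(p^n),z_{c01}(p^n)\big)\,,\qquad c\equiv n\pmod3\,.
\]
By \eqref{NE-9} and \eqref{NE-10}, the triple $(a,u,w)$ solves
\eqref{Mod-1}--\eqref{Mod-2} with
\[
 \kappa_n=p_2^n+cy_2\,,\qquad
 \Gamma_n=(\alpha_c-c^2y_2)I+\operatorname{diag}(0,1)\,.
\]
Moreover, $\sum_n(|u_n|^2+|w_n|^2)\leq\|W\|^2$, which is integrable over
$[0,T]$. This contradicts Lemma~\ref{Mod-Lem-2} and proves (c). \qed

\section{Applications to Gas Dynamics and Elasticity}

We close with two systems that have undamped waves in every direction,
so that the theory of \cite{JL} does not apply to them. The null
condition is invariant under linear changes of unknowns when $E_\zeta$
is read as a spectral projection. We can therefore check it in the
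physical variables. It suffices to do so along subsequences that have a
limit wave.

\subsection{Gases without Heat Conduction}
Consider the compressible Navier-Stokes system of \cite[Section 7]{JL},
with smooth equations of state, about a state at rest. The unknowns are
the densities of mass, momentum, and energy. The eigenvalues of $A(\xi)$
are $0$ and $\pm c_o|\xi|$, where $c_o$ is the speed of sound.

\begin{Thm}
If the shear viscosity is positive, the bulk viscosity is nonnegative,
and the thermal conductivity is zero, then the WND approximation has a
Leray solution for every $L^2$ datum.
\end{Thm}

\Head{Proof} Let $r$ satisfy \eqref{AOp-5}. The viscosity forces its
momentum component to vanish. Then $A(\xi)r=(0,\mathrm dp(r)\,\xi,0)$,
where $p$ is the pressure. So $\omega=0$, and $r$ is a multiple of the
vector $r_o$ with no momentum and $\mathrm dp(r_o)=0$.

In a weakly damped sequence, both $\omega_n$ and $\omega_o-\omega_n$
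must therefore vanish for large $n$. Hence $\omega_o=0$. On states at
rest the flux is $m\cdot F=(0,p\,m,0)$, so $q(m;r_o,r_o)$ is a multiple
of $(0,m,0)$. This vector lies in the range of $A(m)$ and is annihilated
by $E_{(0,m)}$. Thus \eqref{GWS-2} holds. \qed

\subsection{Elastic Media with Bulk Viscosity}
Let $d\geq2$. For a displacement gradient $X\in\R^{d\times d}$ and a
velocity $v$, consider
\begin{equation}\label{App-1}
 \partial_tX=\nabla_xv\,,\qquad
 \partial_tv=\nabla_x\cdot\mathcal W_X(X)+\mu\,\nabla_x(\nabla_x\cdot v)
\end{equation}
about $(X,v)=0$, with $\mu>0$. Assume that $\mathcal W\in C^3$ has a
positive definite Hessian at $0$, and that
$\mathcal W(OXO^T)=\mathcal W(X)$ for every orthogonal $O$. The entropy
is $H=\mathcal W(X)+\frac12|v|^2$. The eigenvalues of $A(\xi)$ are $0$,
$\pm c_T|\xi|$, and $\pm c_L|\xi|$, where $c_T$ and $c_L$ are the
transverse and longitudinal speeds.

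\begin{Thm}
If $c_T<c_L$, then the WND approximation of \eqref{App-1} has a Leray
solution for every $L^2$ datum.
\end{Thm}

\Head{Proof} The flux $m\cdot F(U)$ is a constant matrix times $H_U(U)$.
Hence $q(m;\cdot,\cdot)$ takes its values in the range of $A(m)$, and
\eqref{GWS-2} holds when $\omega_o=0$.

Let $\omega_o\neq0$. A limit wave cannot have frequency zero, for that
would force $\omega_o=0$ as above. It cannot be longitudinal, because
those waves are damped. So it is transverse, and for large $n$
\[
 |\omega_o|=c_T\big||k_n|-|k_n-m|\big|\leq c_T|m|\,.
\]
Since $c_T<c_L$, the mode $\eta$ is transverse and equality holds. Thus
$k_n$ is parallel to $m$. Let $O$ fix $m$ and equal $-I$ on $m^\perp$.
The map $(X,v)\mapsto(OXO^T,Ov)$ reverses $r_n$, $r_n'$, and the range
of $E_\eta$. By isotropy it commutes with $E_\eta$ and fixes
$q(m;r_n,r_n')$. Therefore $E_\eta q(m;r_n,r_n')=0$. \qed

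\end{document}
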